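\documentclass[journal]{IEEEtran}
\onecolumn
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algpseudocode}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{lemma*}{Lemma}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{example}{Example}[section]
\newtheorem{construction}{Construction}[section]

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title{MDS Codes with Prescribed Zeros\\ over Fields of Optimal Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By the GM-MDS theorem, every zero pattern that obeys an obvious necessary condition occurs in a generator matrix of some $[n,k]_q$ Reed-Solomon code once $q\ge n+k-1$. Reed-Solomon codes themselves need only $q\ge n-1$. We prove that the smaller field is enough, for every pattern and at every rate, provided that the necessary condition holds with an additive margin of $O(k^{2/3}\log^{1/3}k)$. In fact, any Reed-Solomon code attains such a pattern after a random permutation of its coordinates. Whether the margin can be removed remains open. We also settle two problems of Dau, Song and Yuen: the codes promised by the GM-MDS theorem can be found in deterministic polynomial time, and the Unique-Multiset Conjecture is false.
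\end{abstract}

\section{Introduction}

\IEEEPARstart{I}{n} many coding problems, each encoded symbol may depend on only a given part of the message. This happens when relays hear only some of the sources \cite{HHYD}, when clients in a data exchange hold only some of the packets \cite{YS}, and when a storage system needs cheap updates and an even load \cite{DSDY}. In each case one wants a maximum distance separable (MDS) code whose generator matrix has zeros in prescribed positions, over a field that is as small as possible.

The GM-MDS theorem solves this problem for $q\ge n+k-1$. Without prescribed zeros $q\ge n-1$ suffices, so at high rates the theorem nearly doubles the field size. The gap has been narrowed only for special patterns. In particular, Chen and Zhang \cite{CZ} reached $q\ge n$ for a family of sparse and balanced patterns with $n\le 2k$, and asked about longer codes and about $q=n-1$. Behind their questions lies a general one: \emph{do prescribed zeros force a larger field at all?} We show that they do not, except possibly for patterns that come within $o(k)$ of being impossible.

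\subsection{Related Work}

A \emph{zero pattern} is a sequence $\cS=(S_1,\ldots,S_k)$ of subsets of $[n]=\{1,\ldots,n\}$. An $[n,k]$ code \emph{attains} $\cS$ if it has a generator matrix $G$ with $G_{i,j}=0$ for all $j\in S_i$. Write $S_I=\bigcap_{i\in I}S_i$. A pattern attained by an MDS code must satisfy the \emph{MDS condition}
\[
|I|+|S_I|\le k\qquad\text{for all nonempty } I\subseteq[k].
\]
Dau, Song and Yuen \cite{DSY} conjectured the following converse. It was proved by Lovett \cite{Lovett} and, independently, by Yildiz and Hassibi \cite{YH}.

\begin{theorem}[GM-MDS theorem \cite{Lovett,YH}]\label{thm:gm}
If $\cS$ satisfies the MDS condition and $q\ge n+k-1$, then some $[n,k]_q$ Reed-Solomon code attains $\cS$.
\end{theorem}

This is still the bound used for general patterns; see for instance \cite{HYH}. The best one can hope for is $q\ge n-1$. Indeed, the MDS conjecture, proved for prime fields by Ball \cite{Ball}, asserts that apart from trivial and a few exceptional parameters no MDS code exists over a smaller field. Field sizes close to $n$ have been obtained for patterns with three distinct rows \cite{HHYD}, for two nested families of patterns \cite{GS}, and for particular sparse and balanced patterns \cite{HLH,CZ}; see also \cite{SC}.

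Relaxations of the MDS condition by a margin appear in list decoding \cite{GZ,AGGLZ,BDGZ}. There the evaluation points are drawn one at a time from a much larger set, so that each point is unlikely to be a root of a certain determinant. This argument is not available when the points fill the whole field.

Two further problems were raised in \cite{DSY}. The first is to find the code in Theorem~\ref{thm:gm} by an efficient deterministic algorithm. Deterministic constructions of one Reed-Solomon code for many patterns at once are known, but they use at least exponentially large fields. The recent construction in \cite{CGGGRZ} takes quasi-polynomial time and covers patterns with three distinct rows. The second problem is the Unique-Multiset Conjecture, a combinatorial strengthening of Theorem~\ref{thm:gm} that was verified in \cite{DSY} for $k\le7$. To our knowledge, both problems were open.

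\subsection{Our Contribution}

We say that $\cS$ has \emph{margin} $m$ if
\[
|I|+|S_I|\le k-m\qquad\text{for all nonempty } I\subseteq[k]\text{ with } S_I\neq\emptyset .
\]
Margin $0$ is the MDS condition. Our Reed-Solomon (RS) codes may use the evaluation point $\infty$, so they exist whenever $q\ge n-1$. The main result is the following.

\begin{theorem}\label{thm:main}
Let $C$ be any $[n,k]_q$ RS code, $\cS$ a zero pattern and $t$ a positive integer. Suppose that either
\begin{itemize}
\item[(a)] $t\ge 4(k^2\ln 4k)^{1/3}$ and $\cS$ has margin $2t$, or
\item[(b)] $\cS$ has at most $\ell$ distinct sets, $t\ge4\sqrt{k\ell}$, and $\cS$ has margin $t$.
\end{itemize}
Then, after a uniformly random permutation of its coordinates, $C$ attains $\cS$ with probability at least $1-e^{-t^2/16k}$. In particular, for every $q\ge n-1$ some $[n,k]_q$ MDS code attains $\cS$.
\end{theorem}

There is no restriction on the rate, the characteristic or the set of evaluation points. For a pattern with no margin, one may pay in distance instead.

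\begin{corollary}\label{cor:dist}
Let $\cS$ satisfy the MDS condition, $2\le k\le n$ and $q\ge n-1$. Then $\cS$ is attained by a $k$-dimensional subcode of an RS code over $\F_q$ with minimum distance at least $n-k+1-O(k^{2/3}\log^{1/3}k)$.
\end{corollary}

We do not prove Theorem~\ref{thm:main} with margin $0$. Thus it does not cover the sparsest patterns, such as those of \cite{CZ}. For all patterns, with no margin, we make the GM-MDS theorem constructive.

\begin{theorem}\label{thm:alg}
There is a deterministic algorithm that, given a pattern $\cS$ satisfying the MDS condition and a field $\F_q$ with $q\ge n+k-1$, outputs a generator matrix of an $[n,k]_q$ RS code with zeros in the positions prescribed by $\cS$. It uses $O(nk^6)$ field operations and polynomially many other steps.
\end{theorem}

Finally, we show that the combinatorial route to Theorem~\ref{thm:gm} proposed in \cite{DSY} is closed.

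\begin{theorem}\label{thm:umc}
The Unique-Multiset Conjecture is false for $k=60$.
\end{theorem}

The proof of Theorem~\ref{thm:main} uses neither a determinant in the evaluation points nor Theorem~\ref{thm:gm}. A bad ordering of the points gives a solution of unexpectedly low degree to an interpolation problem. If two points are exchanged, the solution survives at the cost of two in the degree. Averaging over all exchanges shows that low-degree solutions are rare.

\subsection{Organization}

Section~\ref{sec:pre} fixes notation and turns the problem into one about dimensions of sums of subcodes. Section~\ref{sec:main} gives the exchange argument and proves Theorem~\ref{thm:main}. The algorithm is in Section~\ref{sec:alg} and the counterexample is in Section~\ref{sec:umc}. Section~\ref{sec:con} lists open problems. Two lemmas of linear algebra are proved in the Appendix.

\section{Zero Patterns and Sums of Subcodes}\label{sec:pre}

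\subsection{Notations and Definitions}

Let $\Lambda$ be a set of $n$ points of $\F_q\cup\{\infty\}$ and let $k\le n$. For a bijection $\pi:[n]\to\Lambda$, define the RS code
\[
C^\pi=\{(f(\pi(1)),\ldots,f(\pi(n))) : f\in\F_q[x],\ \deg f<k\},
\]
where $f(\infty)$ is the coefficient of $x^{k-1}$. Permuting the coordinates of an RS code at random is the same as choosing $\pi$ uniformly.

For a code $C$ and $A\subseteq[n]$, let $C_A$ be the subcode of words that vanish on $A$. If $C$ is an $[n,k]$ MDS code and $|A|\le k$, then codewords take arbitrary values on $A$, and $\dim C_A=k-|A|$. For sets $A_1,\ldots,A_\ell$ we write $A_I=\bigcap_{i\in I}A_i$.

We use Rado's theorem \cite{Rado} in its defect form \cite{Oxley}.

\begin{theorem}[Rado]\label{thm:rado}
Let $E_1,\ldots,E_m$ be subsets of a finite-dimensional vector space. The largest number of linearly independent vectors that can be chosen with at most one from each $E_i$ is
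\[
\min_{J\subseteq[m]}\Big(\dim\Span\bigcup_{i\in J}E_i+m-|J|\Big).
\]
\end{theorem}

Hence an $[n,k]$ code $C$ attains $\cS$ if and only if
\begin{equation}\label{eq:rado}
\dim\sum_{i\in I}C_{S_i}\ge|I|\qquad\text{for all } I\subseteq[k].
\end{equation}

The dimensions in \eqref{eq:rado} do not change if the field is extended or if coordinates are multiplied by nonzero scalars. We compute them over the field $\K$ obtained from $\F_q$ by adjoining $nk$ indeterminates. A projective change of variable over $\K$ makes all evaluation points finite and only rescales coordinates. So in Section~\ref{sec:main} we may assume that $\Lambda\subset\K$.

\subsection{Dimensions of Sums of Subcodes}

A \emph{generic} $[n,\kappa]$ code, where $\kappa\le k$, is a code over $\K$ generated by a matrix of distinct indeterminates. It is MDS. The next result is the generic intersection formula of Brakensiek, Gopi and Makam, which holds in every characteristic. It is stated there for intersections of column spans, and we have passed to annihilators.

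\begin{theorem}[\cite{BGM}]\label{thm:generic}
Let $D$ be a generic $[n,\kappa]$ code and let $A_1,\ldots,A_\ell\subseteq[n]$ have size at most $\kappa$. Then
\[
\dim\sum_{i=1}^\ell D_{A_i}=\min_{\mathcal P}\sum_{P\in\mathcal P}(\kappa-|A_P|),
\]
where $\mathcal P$ runs over the partitions of $[\ell]$ into nonempty parts.
\end{theorem}

\begin{lemma}\label{lem:generic}
Let $\cS$ have margin $t<k$ and let $D$ be a generic $[n,k-t]$ code. Then $\dim\sum_{i\in J}D_{S_i}\ge|J|-t$ for all $J\subseteq[k]$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:generic}. A part $P$ with $S_P\ne\emptyset$ contributes at least $|P|$. A part with $S_P=\emptyset$ contributes $k-t\ge|J|-t$.
\end{proof}

To study an arbitrary MDS code we pass to its dual, as is usual in work on list decoding \cite{BGM,AGGLZ}. Given $A_1,\ldots,A_\ell\subseteq[n]$, put
\[
V=\{v\in\K^\ell: v_1=0\},\qquad U_j=\{v\in V: v_i=v_{i'}\text{ whenever } j\notin A_i\cup A_{i'}\}\quad(j\in[n]).
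\]
Let $X(C)$ be the space of $\ell\times n$ matrices whose rows lie in $C^\perp$ and whose $j$th column lies in $U_j$ for every $j$. The following lemma is proved in the Appendix.

\begin{lemma}\label{lem:dual}
If $C$ is an $[n,k]$ MDS code over $\K$ and $|A_i|\le k$ for all $i$, then
\[
\dim\sum_{i=1}^\ell C_{A_i}=k-|A_{[\ell]}|-\dim X(C).
\]
\end{lemma}

\section{Attaining Zero Patterns over the Smallest Fields}\label{sec:main}

We first note that the permutation in Theorem~\ref{thm:main} is needed, even when the margin is linear in $k$.

\begin{example}
Let $n=q-1=27r$, $k=15r$ and $\Lambda=\F_q^*$. Let $\cS$ consist of three disjoint sets of size $9r$, each repeated $5r$ times. This pattern has margin $r$. Order $\Lambda$ so that the three sets become the cosets of the subgroup of order $9r$. Their vanishing polynomials all lie in $\Span\{1,x^{9r}\}$. So the three subcodes span a space of dimension at most $2\cdot 6r<k$, and $\cS$ is not attained. By Theorem~\ref{thm:main}(b), almost all other orders succeed when $r$ is large.
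\end{example}

\subsection{The Key Exchange Argument}

The following proposition says that a randomly ordered RS code of dimension $k$ is almost surely as good, on any one family of sets, as any MDS code of dimension $k-t$.

\begin{proposition}\label{prop:key}
Let $1\le t<k$, let $\kappa=k-t$, and let $D$ be an $[n,\kappa]$ MDS code over $\K$. Let $A_1,\ldots,A_\ell\subseteq[n]$ have size at most $\kappa$. Then for uniformly random $\pi$,
\[
\Pr\Big[\dim\sum_{i=1}^\ell C^\pi_{A_i}<t+\dim\sum_{i=1}^\ell D_{A_i}\Big]\le\ell\, e^{-t^2/8k}.
\]
\end{proposition}

We set up the proof. Let $\beta=\dim X(D)$. By Lemma~\ref{lem:dual} we have $\beta\le\kappa$, and the event in the proposition is $\dim X(C^\pi)>\beta$.

Let $V[x]$ and $V(x)$ be the vectors of polynomials and of rational functions, respectively, with first entry zero. For $s\ge0$ define
\[
X_s(\pi)=\{f\in V[x]:\deg f<s,\ f(\pi(j))\in U_j\text{ for all } j\in[n]\},\qquad h_s(\pi)=\dim_\K X_s(\pi).
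\]
The dual of $C^\pi$ is the RS code of dimension $n-k$ on the same points, up to a scaling of coordinates. Therefore $\dim X(C^\pi)=h_{n-k}(\pi)$.

Let $M_s(\pi)\subseteq V(x)$ be the $\K(x)$-span of $X_s(\pi)$, and let $r_s(\pi)\le\ell-1$ be its dimension over $\K(x)$. Its \emph{fiber} at $\alpha\in\K$ is the subspace
\[
Y_s(\pi,\alpha)=\{f(\alpha): f\in M_s(\pi)\cap V[x]\}\subseteq V.
\]
We need two estimates. The first says that a single subspace cannot meet the $U_j$ too much. The second, proved in the Appendix, says that the fibers do meet them a lot when $s$ is small.

\begin{lemma}\label{lem:upper}
Every subspace $Y\subseteq V$ satisfies $\sum_{j=1}^n\dim(Y\cap U_j)\le\kappa\dim Y+\beta$.
\end{lemma}

\begin{proof}
The matrices with rows in $D^\perp$ and columns in $Y$ form a space of dimension $(n-\kappa)\dim Y$. Requiring the $j$th column to lie in $U_j$ imposes at most $\dim Y-\dim(Y\cap U_j)$ linear conditions. The matrices that meet all these conditions belong to $X(D)$. Hence $\beta\ge(n-\kappa)\dim Y-n\dim Y+\sum_j\dim(Y\cap U_j)$.
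\end{proof}

\begin{lemma}\label{lem:lower}
Every fiber $Y_s(\pi,\alpha)$ has dimension $r_s(\pi)$, and
\[
\sum_{j=1}^n\dim\big(Y_s(\pi,\pi(j))\cap U_j\big)\ge(n-s)\,r_s(\pi)+h_s(\pi).
\]
\end{lemma}

The two lemmas do not conflict for a fixed $\pi$, because the second uses a different fiber for each $j$. Exchanging two points lets us use the same fiber for all $j$.

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Fix $j,j'\in[n]$, possibly equal. Let $\pi'$ be obtained from $\pi$ by exchanging the values at $j$ and $j'$. Then
\[
(x-\pi(j))(x-\pi(j'))\,X_s(\pi)\subseteq X_{s+2}(\pi'),
\]
since a vector on the left vanishes at the two exchanged points and satisfies the old conditions at all the others. It follows that $h_s(\pi)\le h_{s+2}(\pi')$ and $M_s(\pi)\subseteq M_{s+2}(\pi')$. As $\pi(j)=\pi'(j')$, we also get
\[
Y_s(\pi,\pi(j))\subseteq Y_{s+2}(\pi',\pi'(j')).
\]
Let $\cE_s$ be the event $h_s(\pi)>\beta$. If $\pi$ is uniform then so is $\pi'$, and therefore
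\[
\E\big[1_{\cE_s}\dim(Y_s(\pi,\pi(j))\cap U_j)\big]\le\E\big[1_{\cE_{s+2}}\dim(Y_{s+2}(\pi,\pi(j'))\cap U_j)\big].
\]
Now keep $j'$ fixed and sum over $j$. Lemma~\ref{lem:lower} bounds the left side from below, and Lemma~\ref{lem:upper} bounds the right side from above. This gives
\begin{equation}\label{eq:exchange}
\E\big[1_{\cE_s}((n-s)r_s+h_s)\big]\le Z_{s+2},\qquad\text{where } Z_s=\E\big[1_{\cE_s}(\kappa r_s+\beta)\big].
\end{equation}

Take $s=n-\kappa-u$ with $1\le u\le t$. On $\cE_s$ we have $h_s>\beta$ and $r_s\ge1$. Since $\beta\le\kappa$, on this event
\[
(n-s)r_s+h_s\ge\kappa r_s+\beta+ur_s\ge\Big(1+\frac{u}{2\kappa}\Big)(\kappa r_s+\beta).
\]
Moreover $\ln(1+u/2\kappa)\ge u/(2\kappa+u)\ge u/2k$. So \eqref{eq:exchange} yields $Z_s\le e^{-u/2k}Z_{s+2}$.

Apply this for $u=t,t-2,t-4,\ldots$, as long as $u$ is positive. These values sum to at least $t^2/4$, and $Z_s\le\kappa\ell$ for every $s$. Hence
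\[
\kappa\Pr[\cE_{n-k}]\le Z_{n-k}\le\kappa\ell\, e^{-t^2/8k}.\qedhere
\]
\end{proof}

Two ideas here come from elsewhere. The pair $(\pi,\pi')$ is an exchangeable pair in the sense of Stein \cite{Stein}. The spaces $M_s(\pi)$ form the Harder--Narasimhan filtration of a vector bundle on the projective line, and following this filtration under a small change of parameters is in the spirit of the Grauert--M\"ulich theorem \cite{OSS}.

\subsection{Patterns with Few Distinct Rows}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
If $t\ge k$, every $S_i$ is empty and there is nothing to prove. Otherwise, let $D$ be a generic $[n,k-t]$ code and apply Proposition~\ref{prop:key} to each nonempty subfamily of the distinct sets of $\cS$. The total failure probability is at most
\[
\ell2^{\ell-1}e^{-t^2/8k}\le e^{\ell-t^2/8k}\le e^{-t^2/16k}.
\]
If no failure occurs, Lemma~\ref{lem:generic} gives \eqref{eq:rado}.
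\end{proof}

\subsection{Arbitrary Patterns}

In general \eqref{eq:rado} consists of $2^k$ conditions, too many for a union bound. We show that they all follow from $e^{O((k/t)\log k)}$ applications of Proposition~\ref{prop:key}.

In this subsection $\cS$ has margin $2t$. We may assume $k>2t$, since otherwise every $S_i$ is empty. Let $\kappa=k-t$ and let $D$ be a generic $[n,\kappa]$ code. Then
\begin{equation}\label{eq:rows}
\kappa-|S_i|>t\qquad\text{for all } i\in[k].
\end{equation}
Call a nonempty set $R\subseteq[k]$ a \emph{block} if $\sum_{i\in R}D_{S_i}=D_{S_R}$. Say that a row $i\in[k]$ is \emph{near} $R$ if $|S_R\setminus S_i|\le t$. Each row of $R$ is near $R$.

\begin{lemma}\label{lem:cover}
Every nonempty $I\subseteq[k]$ contains disjoint blocks $R_1,\ldots,R_\rho$, of total size at most $2k/t$, such that each row of $I$ is near one of them.
\end{lemma}

\begin{proof}
Start with no blocks and add one row at a time. Write $B_p=S_{R_p}$. We maintain the property that the sum $\sum_pD_{B_p}$ is direct.

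Suppose that $i\in I$ is near none of the current blocks. Apply Theorem~\ref{thm:generic} to the sets $B_1,\ldots,B_\rho,S_i$ and take a minimizing partition. By directness, $\sum_{p\in P}(\kappa-|B_p|)\le\kappa-|B_P|$ for every nonempty $P\subseteq[\rho]$. So the parts that do not contain $S_i$ may be taken to be singletons. Thus there is $Q\subseteq[\rho]$ with
\[
\dim\Big(D_{S_i}+\sum_{p=1}^\rho D_{B_p}\Big)=(\kappa-|S_i\cap B_Q|)+\sum_{p\notin Q}(\kappa-|B_p|),
\]
where $B_\emptyset=[n]$. Since $D_{S_i}+\sum_{p\in Q}D_{B_p}\subseteq D_{S_i\cap B_Q}$, this equality has two consequences. The inclusion is an equality, and the sum of $D_{S_i\cap B_Q}$ and the $D_{B_p}$ with $p\notin Q$ is direct. So $\{i\}\cup\bigcup_{p\in Q}R_p$ is a block, and we may put it in place of the $R_p$ with $p\in Q$.

The dimension of $\sum_pD_{B_p}$ never decreases and is at most $\kappa$. If $Q=\emptyset$, it grows by $\kappa-|S_i|>t$. If $Q=\{p\}$, it grows by $|B_p\setminus S_i|>t$. So there are at most $\kappa/t$ steps with $|Q|\le1$. A step with $|Q|\ge2$ lowers the number of blocks, and only a step with $Q=\emptyset$ raises it. Hence the process stops after at most $2\kappa/t$ steps.
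\end{proof}

Call any list $(R_1,\ldots,R_\rho)$ of disjoint blocks, with $\rho\ge1$ and total size at most $2k/t$, a \emph{skeleton}. Given a skeleton, put $B_p=S_{R_p}$ and let $N$ be the set of \emph{all} rows of $[k]$ that are near one of its blocks. For $i\in N$, let $p(i)$ be the first index such that $i$ is near $R_{p(i)}$. The next lemma attaches to the skeleton one family of sets, which will serve for every $I$ that produces this skeleton.

\begin{lemma}\label{lem:select}
For every skeleton there are $N^*\subseteq N$ and elements $u(i)\in B_{p(i)}\setminus S_i$, $i\in N^*$, such that the family
\[
\cA=\{B_1,\ldots,B_\rho\}\cup\{B_{p(i)}\setminus\{u(i)\}: i\in N^*\}
\]
satisfies $\dim\sum_{A\in\cA}D_A\ge|N|-t$.
\end{lemma}

\begin{proof}
Let $W=\sum_pD_{B_p}$. For $u\in B_p$, choose a word $d_{p,u}\in D$ that vanishes on $B_p\setminus\{u\}$ but not at $u$. For $i\in N$, let $E_i\subseteq D/W$ consist of the images of the words $d_{p(i),u}$ with $u\in B_{p(i)}\setminus S_i$. These words and $D_{B_{p(i)}}$ together span $D_{B_{p(i)}\cap S_i}$, which contains $D_{S_i}$. By Lemma~\ref{lem:generic}, for every $J\subseteq N$,
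\[
\dim\Span\bigcup_{i\in J}E_i\ge|J|-t-\dim W.
\]
By Theorem~\ref{thm:rado} we can choose at least $|N|-t-\dim W$ independent vectors, at most one from each $E_i$. This choice defines $N^*$ and the $u(i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
For each skeleton, fix $N^*$, $u(\cdot)$ and $\cA$ as in Lemma~\ref{lem:select}. None of these depends on $\pi$. Write $C=C^\pi$, and call $\pi$ \emph{good} for the skeleton if
\begin{equation}\label{eq:good}
\sum_{i\in R_p}C_{S_i}=C_{B_p}\quad\text{for all } p,\qquad\text{and}\qquad\dim\sum_{A\in\cA}C_A\ge|N|.
\end{equation}
Apply Proposition~\ref{prop:key} to $\cA$ and to each family $\{S_i:i\in R_p\}$. In the latter case its lower bound is $t+\kappa-|B_p|=\dim C_{B_p}$. These families have at most $3k$ members in total, so \eqref{eq:good} fails with probability at most $3k\,e^{-t^2/8k}$.

A skeleton is described by a sequence of at most $2k/t$ rows, each marked according to whether it starts a new block. So there are at most $(4k)^{2k/t}$ skeletons. The probability that $\pi$ is not good for all of them is at most
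\[
3k(4k)^{2k/t}e^{-t^2/8k}\le\exp\Big(\frac{3k}{t}\ln4k-\frac{t^2}{8k}\Big)\le e^{-t^2/16k},
\]
because $t^3\ge48k^2\ln4k$.

Suppose now that $\pi$ is good for every skeleton. Let $I\subseteq[k]$ be nonempty and put $H=\sum_{i\in I}C_{S_i}$. Take the skeleton given by Lemma~\ref{lem:cover}. Then $I\subseteq N$. Since $R_p\subseteq I$, \eqref{eq:good} shows that $H$ contains every $C_{B_p}$.

For $i\in N^*$, write $B=B_{p(i)}$ and $u=u(i)$. By \eqref{eq:rows} and nearness, $|S_i\cup B|\le|S_i|+t\le k$. So there is $c_i\in C$ that vanishes on $(S_i\cup B)\setminus\{u\}$ but not at $u$. Then $C_{B\setminus\{u\}}=C_B+\Span\{c_i\}$. Also $c_i\in C_{S_i}$, because $u\notin S_i$. In particular $c_i\in H$ when $i\in I$. Therefore
\[
\sum_{A\in\cA}C_A\subseteq H+\Span\{c_i: i\in N^*\setminus I\}.
\]
Taking dimensions and using \eqref{eq:good}, we get $|N|\le\dim H+|N|-|I|$. This is \eqref{eq:rado}.
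\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dist}]
Let $t=\lceil c(k^2\ln4k)^{1/3}\rceil$ and $k'=k+2t$. For a large absolute constant $c$ we have $t\ge4(k'^2\ln4k')^{1/3}$. If $k'\le n$, append $2t$ empty sets to $\cS$. The new pattern has margin $2t$ in dimension $k'$, so an $[n,k']_q$ RS code attains it. The first $k$ rows of the generator matrix span a subcode of distance at least $n-k+1-2t$. If $k'>n$, the distance bound is trivial, and Hall's theorem gives a matrix of rank $k$ with the required zeros.
\end{proof}

\section{A Deterministic GM-MDS Algorithm}\label{sec:alg}

We now prove Theorem~\ref{thm:alg}. The three reductions below are essentially those in the inductive proofs of Lovett \cite{Lovett} and of Yildiz and Hassibi \cite{YH}; the first also generalizes the separation step of \cite{CZ}. The induction shows only that certain factors of a determinant are nonzero as polynomials. What we add is that the recursion has polynomial size, and that points found separately for two factors can be combined without leaving the small field.

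A \emph{system} of dimension $k$ is a list $\cT=(S_i,\sigma_i,r_i)_{i\in[\ell]}$, with $S_i\subseteq[n]$ and integers $\sigma_i\ge0$, $r_i\ge1$, such that
\[
|S_i|+\sigma_i+r_i=k=r_1+\cdots+r_\ell\qquad\text{for all } i.
\]
Write $r_I=\sum_{i\in I}r_i$ and $\sigma_I=\min_{i\in I}\sigma_i$. The system is \emph{admissible} if
\begin{equation}\label{eq:adm}
r_I+|S_I|+\sigma_I\le k\qquad\text{for all nonempty } I\subseteq[\ell].
\end{equation}
Taking $I=[\ell]$ gives $S_{[\ell]}=\emptyset$ and $\sigma_{[\ell]}=0$. We call $I$ \emph{critical} if $1<|I|<\ell$ and equality holds in \eqref{eq:adm}.

Put $Q_i(x)=x^{\sigma_i}\prod_{j\in S_i}(x-a_j)$. Let $F_\cT(a_1,\ldots,a_n)$ be the determinant of the coefficient matrix of the $k$ polynomials $x^eQ_i$, where $i\in[\ell]$ and $0\le e<r_i$. Its degree in $a_j$ is at most
\[
d_j(\cT)=\sum_{i:\,j\in S_i}r_i,
\]
and $d_j(\cT)\le k-1$ if $\cT$ is admissible. A \emph{witness} for a polynomial is a point of $\F_q^n$ at which it does not vanish. Its coordinates need not be distinct.

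\subsection{Key Operations}

\begin{lemma}[Splicing]\label{lem:splice}
Let $G_1,G_2\in\F_q[a_1,\ldots,a_n]$ satisfy $\deg_{a_j}G_1+\deg_{a_j}G_2\le k-1$ for all $j$, and let $q\ge k$. From witnesses $b$ for $G_1$ and $c$ for $G_2$, a witness for $G_1G_2$ can be found with $O(nk)$ evaluations of $G_1$ and $G_2$. If $q\ge n+k-1$, it can be found with distinct coordinates.
\end{lemma}

\begin{proof}
For $j=1,\ldots,n$, choose $a_j$ so that
\[
G_1(a_1,\ldots,a_j,b_{j+1},\ldots,b_n)\;G_2(a_1,\ldots,a_j,c_{j+1},\ldots,c_n)\ne0.
\]
By the previous step, each factor is a nonzero polynomial in $a_j$. So at most $k-1$ values fail, and it suffices to try any $k$ values. If $q\ge n+k-1$, we try $k$ values different from $a_1,\ldots,a_{j-1}$.
\end{proof}

\begin{lemma}\label{lem:reduce}
Let $\cT$ be admissible, with $\ell\ge2$. At least one of the following applies, and the new systems are admissible.
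\begin{itemize}
\item[(1)] \emph{Split.} There is a critical set $I$. Let $\cT_1=(S_i\setminus S_I,\sigma_i-\sigma_I,r_i)_{i\in I}$, of dimension $r_I$. Let $\cT_2$ be obtained from $\cT$ by replacing the triples in $I$ with the single triple $(S_I,\sigma_I,r_I)$. Then $F_\cT=\pm F_{\cT_1}F_{\cT_2}$ and $d_j(\cT)=d_j(\cT_1)+d_j(\cT_2)$.
\item[(2)] \emph{Peel.} Exactly one index $i$ has $\sigma_i=0$. Obtain $\cT'$, of dimension $k-1$, by lowering $r_i$ and all the other $\sigma_{i'}$ by one, and deleting the $i$th triple if $r_i$ becomes zero. Then $F_\cT=\pm F_{\cT'}\prod_{j\in S_i}a_j$, and $d_j(\cT')=d_j(\cT)-1$ for $j\in S_i$.
\item[(3)] \emph{Specialize.} There is no critical set, and there are indices $i,i'$ with $\sigma_i=\sigma_{i'}=0$ and an element $j\in S_{i'}\setminus S_i$. Obtain $\cT'$ by deleting $j$ from every set that contains it and raising the corresponding $\sigma$ by one. Then $F_{\cT'}=F_\cT|_{a_j=0}$.
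\end{itemize}
\end{lemma}

\begin{proof}
Suppose that neither (1) nor (2) applies. Then two indices $i\ne i'$ have $\sigma_i=\sigma_{i'}=0$. The inclusion $S_{i'}\subseteq S_i$ would violate \eqref{eq:adm} for $\{i,i'\}$. So (3) applies.

In (1), the polynomial $Q_I=x^{\sigma_I}\prod_{j\in S_I}(x-a_j)$ has degree $k-r_I$ and divides $Q_i$ for all $i\in I$. Hence the rows of the coefficient matrix that come from $I$ are the product of the matrix of $\cT_1$ and the matrix with rows $x^eQ_I$, $0\le e<r_I$. This gives the factorization. Condition \eqref{eq:adm} for $\cT_1$ and $\cT_2$ is the same condition for $\cT$, applied to the subsets of $I$ and to the sets that contain or avoid $I$, respectively. The formula for $d_j$ is immediate.

In (2), only $Q_i$ has a nonzero constant term. Expand the determinant along the column of constant terms and divide the remaining polynomials by $x$. For every $I$, both sides of \eqref{eq:adm} drop by one.

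In (3), the identity is clear. The left side of \eqref{eq:adm} grows by at most one for every $I$, which is harmless when $1<|I|<\ell$ because no set is critical. It does not change for singletons. It does not change for $I=[\ell]$ either, since $\sigma_i$ remains zero.
\end{proof}

\subsection{The Algorithm and Its Complexity}

\begin{algorithm}[!htbp]
\caption{\textsc{Witness}$(\cT)$}\label{alg:witness}
\begin{algorithmic}[1]
\Require An admissible system $\cT$.
\Ensure A witness for $F_\cT$.
\State If $\ell=1$, then $F_\cT=\pm1$; \Return the zero vector.
\State If Split applies, \Return the splice of \textsc{Witness}$(\cT_1)$ and \textsc{Witness}$(\cT_2)$.
\State If Peel applies, \Return the splice of \textsc{Witness}$(\cT')$ and the witness $(1,\ldots,1)$ for $\prod_{j\in S_i}a_j$.
\State Otherwise Specialize, and \Return \textsc{Witness}$(\cT')$ with its $j$th coordinate set to $0$.
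\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
By the generalized Hall theorem of \cite{DSY}, the sets $S_i$ can be enlarged in polynomial time to have size $k-1$ while keeping the MDS condition. Then $\cT=(S_i,0,1)_{i\in[k]}$ is admissible. By Lemmas~\ref{lem:splice} and~\ref{lem:reduce}, Algorithm~\ref{alg:witness} returns a witness for $F_\cT$. One more splice, with $G_2=1$, gives a witness $a$ with distinct coordinates. The polynomials $Q_1,\ldots,Q_k$ are then linearly independent. So the matrix $(Q_i(a_j))$ generates an RS code and has the required zeros.

It remains to bound the running time. A split divides the quantity $\ell-1$ into two positive parts, and no operation increases it. So there are fewer than $k$ splits, and the recursion tree consists of $O(k)$ chains without splits. Along a chain there are at most $k$ peels, since each lowers the dimension, and at most $n$ specializations, since each eliminates a variable. Thus there are $O(nk)$ calls and $O(k^2)$ splices. Evaluating one determinant costs $O(k^3)$ field operations, for a total of $O(nk^6)$.

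Finally, critical sets can be found in polynomial time. Put $\tilde S_i=S_i\cup\{n+1,\ldots,n+\sigma_i\}$, so that $|\tilde S_I|=|S_I|+\sigma_I$. Form the bipartite graph that joins $i\in[\ell]$, of weight $r_i$, to each $j\in[n+k]\setminus\tilde S_i$, of weight $1$. Its independent sets are the pairs $(I,Z)$ with $Z\subseteq\tilde S_I$. For distinct $i,i',i''$, delete $i''$ and the neighbors of $i$ and $i'$, and find an independent set of maximum weight by one maximum flow computation. A critical set exists exactly when one of these maxima equals $k$.
\end{proof}

\section{The Unique-Multiset Conjecture}\label{sec:umc}

Let $\cS$ satisfy the MDS condition, with $|S_i|=k-1$ for all $i$. A \emph{selection} is a sequence of subsets $T_i\subseteq S_i$ whose sizes are $0,1,\ldots,k-1$ in some order. The Unique-Multiset Conjecture \cite{DSY} asserts that some multiset is the union of exactly one selection. It would give a monomial that cannot cancel in the determinant of Section~\ref{sec:alg}.

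\begin{construction}\label{con:umc}
Let $k=60$ and $U=[6]$. For each of the $15$ pairs $\{u,v\}\subset U$, write $U\setminus\{u,v\}=\{a,b,c,d\}$ in any order and take a set $Z$ of $56$ new elements. The \emph{group} of $\{u,v\}$ consists of the four sets
\[
Z\cup\{a,b,u\},\qquad Z\cup\{a,b,v\},\qquad Z\cup\{c,d,u\},\qquad Z\cup\{c,d,v\}.
\]
Let $\cS$ be the list of all $60$ sets. Each has size $59$.
\end{construction}

\begin{proof}[Proof of Theorem~\ref{thm:umc}]
We first check the MDS condition. Two sets of a group share at most $58$ elements, and three or four of them share only $Z$. If $I$ meets two groups, then $S_I\subseteq U$ and $|S_I|\le3$. Each element of $U$ lies in exactly $30$ of the sets, so either $S_I=\emptyset$ or $|I|+|S_I|\le33$.

Suppose that a selection $(T_i)$ is the only one with its union. We record two consequences.
\begin{itemize}
\item[(i)] \emph{Some linear order of the elements makes every $T_i$ an initial segment of $S_i$.} Draw an arc $j\to j'$ if $j\in T_i$ and $j'\in S_i\setminus T_i$ for some $i$. Given a directed cycle, replace $j$ by $j'$ in the corresponding $T_i$ for each of its arcs. This gives another selection with the same union. So the digraph is acyclic, and any topological order works.
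\item[(ii)] \emph{If $i\ne i'$ and $W\subseteq S_i\cap S_{i'}$, then $|T_i\setminus W|\ne|T_{i'}\setminus W|$.} Otherwise, exchanging $T_i\cap W$ and $T_{i'}\cap W$ exchanges the sizes of $T_i$ and $T_{i'}$. This again gives another selection with the same union.
\end{itemize}
Let $u,v$ be the first two elements of $U$ in the order from (i), and consider their group. Apply (ii) to its first two sets, with $W=Z\cup\{a,b\}$. We find that one of the two corresponding sets $T_i$ contains neither $u$ nor $v$. Since $u$ and $v$ precede $a$ and $b$, it follows from (i) that $T_i\subseteq Z$. In the same way, $T_{i'}\subseteq Z$ for one of the last two sets of the group. This contradicts (ii) with $W=Z$.
\end{proof}

\section{Conclusion}\label{sec:con}

Every RS code, suitably ordered, attains every zero pattern that satisfies the MDS condition with margin $O(k^{2/3}\log^{1/3}k)$. For such patterns, prescribed zeros cost nothing in field size. For the remaining patterns, the codes of the GM-MDS theorem can now be computed in deterministic polynomial time.

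The main open question is whether the GM-MDS theorem holds for $q\ge n-1$ with no margin. We know of no counterexample. A smaller step would be to lower the exponent $2/3$, which comes from balancing the tail in Proposition~\ref{prop:key} against the number of skeletons. It would also be interesting to find a good ordering in Theorem~\ref{thm:main} deterministically.

\section*{Appendix}

\begin{lemma*}[Lemma~\ref{lem:dual}]
If $C$ is an $[n,k]$ MDS code over $\K$ and $|A_i|\le k$ for all $i$, then $\dim\sum_iC_{A_i}=k-|A_{[\ell]}|-\dim X(C)$.
\end{lemma*}

\begin{proof}
A vector $y\in\K^n$ is orthogonal to $C_{A_i}$ if and only if it agrees with some $c_i\in C^\perp$ outside $A_i$. The word $c_i$ is unique, since nonzero words of $C^\perp$ have weight greater than $k$. For $y$ orthogonal to $\sum_iC_{A_i}$, the matrix with rows $c_i-c_1$ lies in $X(C)$.

Conversely, take any $c_1\in C^\perp$ and any matrix in $X(C)$. They determine words $c_1,\ldots,c_\ell$ such that, for each $j$, the entries $c_i(j)$ with $j\notin A_i$ are all equal. These common values determine $y$ outside $A_{[\ell]}$, and $y$ is arbitrary on $A_{[\ell]}$. Hence
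\[
n-\dim\sum_iC_{A_i}=(n-k)+\dim X(C)+|A_{[\ell]}|.\qedhere
\]
\end{proof}

\begin{lemma*}[Lemma~\ref{lem:lower}]
Every fiber $Y_s(\pi,\alpha)$ has dimension $r_s(\pi)$, and $\sum_j\dim(Y_s(\pi,\pi(j))\cap U_j)\ge(n-s)r_s(\pi)+h_s(\pi)$.
\end{lemma*}

\begin{proof}
Write $r=r_s(\pi)$, $h=h_s(\pi)$ and $Y_j=Y_s(\pi,\pi(j))$. We may assume $r\ge1$. The $\K[x]$-module $L=M_s(\pi)\cap V[x]$ is free of rank $r$. If $f\in L$ and $f(\alpha)=0$, then $f/(x-\alpha)\in L$. So $Y_s(\pi,\alpha)\cong L/(x-\alpha)L$ has dimension $r$.

Let $L'=\{f\in L: f(\pi(j))\in U_j\text{ for all } j\}$. This is also a free module of rank $r$. The points $\pi(j)$ are distinct, so the Chinese remainder theorem gives
\[
\gamma:=\dim_\K L/L'=nr-\sum_{j=1}^n\dim(Y_j\cap U_j).
\]

Choose a basis $f_1,\ldots,f_r$ of $L'$ whose degrees $\delta_1,\ldots,\delta_r$ have the least possible sum. This is a minimal basis in the sense of \cite{Forney}. Its leading coefficient vectors are linearly independent, since a dependence would let us lower one of the degrees. Hence $\deg\sum_ip_if_i=\max_i(\deg p_i+\delta_i)$ for all $p_i\in\K[x]$. Now $X_s(\pi)$ consists of the elements of $L'$ of degree less than $s$, and it spans $M_s(\pi)$. Therefore every $\delta_i<s$, and $h=\sum_i(s-\delta_i)$.

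Let $B$ be the $r\times r$ polynomial matrix that expresses $f_1,\ldots,f_r$ in a basis of $L$. Then $\deg\det B=\gamma$. The matrix with rows $f_i$ has a nonzero $r\times r$ minor. This minor is a multiple of $\det B$ and has degree at most $\sum_i\delta_i$. Thus $\gamma\le\sum_i\delta_i=rs-h$, which is the claim.
\end{proof}

\end{document}
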